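\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def \de {\partial}
\def \e {\varepsilon}
\def \O {\Omega}
\def \phi {\varphi}
\def \R {\mathbb{R}}
\def \RN {\mathbb{R}^N}
\def \la {\langle}
\def \ra {\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Overdetermined clamped plates in convex cones]{Overdetermined problems for linear and\\ nonlinear clamped plates in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fourth order overdetermined problem in a bounded domain $\O$ inside a convex cone of $\RN$, $N\geq 2$. The solution of $\Delta^2u=1$ is clamped and has constant Laplacian on the relative boundary, while $u$ and $\Delta u$ satisfy Neumann conditions on the cone. We prove that $\O$ is a spherical sector, thus extending Bennett's theorem to all convex cones. Neither the cone nor the domain has to be smooth, and no sign is imposed on $u$.\\
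We obtain the same rigidity for $\Delta(f(\Delta u))=1$ when $f$ is increasing and concave. In dimensions two and three we also treat odd nonlinearities which are convex on the positive half-line, hence the $p$-bilaplacian for all $p\geq2$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout the paper $\Sigma$ is an open convex cone of $\RN$, $N\geq2$, with vertex at the origin $O$. The case $\Sigma=\RN$ is allowed. A theorem of Bennett \cite{Ben}, which is the fourth order counterpart of Serrin's theorem \cite{Ser}, says that a uniformly loaded clamped plate whose deflection has constant Laplacian on the boundary is a ball. We ask whether this rigidity holds relatively to $\Sigma$, and whether it survives when the equation is quasilinear.

We begin with the setting. Let $\O\subset\Sigma$ be a bounded domain, and split its boundary into
$$\Gamma=\de\O\cap\Sigma\qquad\mbox{and}\qquad\Gamma_1=\de\O\smallsetminus\overline\Gamma\subset\de\Sigma,$$
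where $\Gamma_1$ may be empty. To rule out removable sets we always assume that $\O$ is the interior of its closure. Nothing else is required of $\de\O$ or $\de\Sigma$. Given $c\in\R$, and writing $\nu$ for the outer normal, we consider
\begin{equation}\label{lin}
\begin{cases}
\Delta^2u=1 & \mbox{ in }\O,\\
u=|Du|=0 & \mbox{ on }\Gamma,\\
\Delta u=c & \mbox{ on }\Gamma,\\
\frac{\de u}{\de\nu}=\frac{\de\Delta u}{\de\nu}=0 & \mbox{ on }\Gamma_1.
\end{cases}
\end{equation}
Solutions are meant in the variational sense of Definition \ref{defsol}, which includes classical solutions.

By a \emph{spherical sector of $\Sigma$} with center $p_0$ and radius $R$ we mean a nonempty set $\Sigma\cap B_R(p_0)$ which coincides with $(p_0+\Sigma')\cap B_R(p_0)$ for some open convex cone $\Sigma'$ with vertex at $O$. If $\de\Sigma\smallsetminus\{O\}$ is of class $C^1$, there are only three possibilities:
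\begin{itemize}
\item[(i)] $p_0=O$;
\item[(ii)] $p_0\in\de\Sigma$, and the sector is a half-ball whose flat face lies in $\de\Sigma$;
\item[(iii)] the sector is a ball contained in $\Sigma$.
\end{itemize}
For a general cone the center may also lie on an edge. Our first result is the following.

\begin{theorem}\label{thmlin}
Let $\Sigma$ be any convex cone. Problem \eqref{lin} has a solution if and only if $c>0$ and $\O$ is a spherical sector of $\Sigma$ with radius $R=\sqrt{N(N+2)c}$. In this case, if $p_0$ is the center,
$$u(x)=\frac{\left(R^2-|x-p_0|^2\right)^2}{8N(N+2)}.$$
\end{theorem}

Next we replace the bending energy $\frac12\int(\Delta u)^2$ by $\int F(\Delta u)$, with $F$ strictly convex. Setting $f=F'$, we are led to
\begin{equation}\label{nonlin}
\begin{cases}
\Delta\left(f(\Delta u)\right)=1 & \mbox{ in }\O,\\
u=|Du|=0 & \mbox{ on }\Gamma,\\
\Delta u=c & \mbox{ on }\Gamma,\\
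\frac{\de u}{\de\nu}=\frac{\de f(\Delta u)}{\de\nu}=0 & \mbox{ on }\Gamma_1.
\end{cases}
\end{equation}

\begin{theorem}\label{thmconc}
Let $\Sigma$ be any convex cone, and let $f\in C^2(\R)$ satisfy $f'>0$ and $f''\leq0$. Problem \eqref{nonlin} has a solution if and only if $c>0$ and $\O$ is a spherical sector of $\Sigma$ whose radius is the unique positive root $R$ of
\begin{equation}\label{radius}
\int_0^Rf^{-1}\left(f(c)-\frac{R^2-r^2}{2N}\right)r^{N-1}\,{\rm d}r=0.
\end{equation}
In this case $u$ is positive, and radial about the center of the sector.
\end{theorem}

If the plate responds in the same way to bending in the two directions, then $f$ is odd, and Theorem \ref{thmconc} covers only the linear case. For such plates we have a second result.

\begin{theorem}\label{thmodd}
Let $N\in\{2,3\}$ and let $\Sigma$ be any convex cone. Let $f$ be continuous and odd on $\R$, and of class $C^2$ on $(0,+\infty)$, with $f'>0$ and $f''\geq0$ there. Then the conclusions of Theorem \ref{thmconc} hold. In particular they hold for
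$$\Delta\left(|\Delta u|^{p-2}\Delta u\right)=1,\qquad 2\leq p<+\infty.$$
\end{theorem}

We now compare these statements with earlier work. For second order equations both questions have been studied at length. Weinberger \cite{Wei} proved Serrin's theorem with a $P$-function and a Pohozaev identity. His method was extended to quasilinear operators in \cite{GL,FK}, and a proof based on Newton's inequalities was given in \cite{BNST}. Pacella and Tralli \cite{PT} obtained the rigidity of spherical sectors in smooth convex cones, under a regularity assumption on the solution, and Ciraolo and Roncoroni \cite{CR} treated quasilinear operators in cones. For rough domains of $\RN$ see \cite{FZ}.

For the fourth order problem, Bennett \cite{Ben} proved Theorem \ref{thmlin} when $\Sigma=\RN$ and $\de\O$ is smooth. Other proofs and related problems are due to Payne and Schaefer \cite{PS1,PS2}, Dalmasso \cite{Dal} and Xia \cite{Xia}. Okamoto and Onodera \cite{OO} studied stability by means of an integral identity, and the associated Saint-Venant inequality is proved in \cite{ABLL}. The fourth order operator in these papers is the bilaplacian. To our knowledge Theorem \ref{thmlin} is the first result of this kind in general convex cones, and Theorems \ref{thmconc} and \ref{thmodd} are new even for smooth domains of $\RN$.

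There are two obstacles. First, there is no maximum principle: a clamped plate under a uniform load may change sign \cite{GS}. Second, Bennett's way around this is the subharmonicity of
$$\|D^2u\|^2-\la Du,D\Delta u\ra+\frac{N-4}{2(N+2)}(\Delta u)^2$$
up to a multiple of $u$, which depends on the linearity of the equation. Moreover, the normal derivative of this function on $\Gamma_1$ involves derivatives of the second fundamental form of $\de\Sigma$, and convexity gives no evident control on its sign.

Our proof uses only second derivatives of $u$. The starting point, familiar in the linear case (see \cite{PS1}), is that the overdetermined condition makes $\Delta u$ a function of the torsion function $w$ of $\O$. We then apply Newton's inequality to the Jacobian of the vector field
$$Y=\frac{Du}{\phi(w)},$$
where $\phi$ is chosen so that $Y=Dw$ on the radial solution. All weights are functions of $w$, so they are positive whatever the sign of $u$. The outcome is a weighted inequality of Hardy--Rellich type (Proposition \ref{key}), which for $\phi(t)=t$ reads
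$$\int_\O\frac{|Du|^2}{w}+\frac1N\int_\O w^2\left(\dive\frac{Du}{w}\right)^2\leq\int_\O(\Delta u)^2.$$
Dividing by a positive supersolution is the classical way to obtain Hardy and Rellich inequalities (see e.g. \cite{DH}), and here we combine it with Reilly's formula \cite{Rei}. From \cite{PT} we take the way in which the cone enters. Convexity gives $\la D^2uDu,\nu\ra\leq0$ on $\Gamma_1$, while $\la x,\nu\ra=0$ gives a Pohozaev identity which forces equality in Newton's inequality.

Theorem \ref{thmlin} settles the linear problem in convex cones completely. The quasilinear problem is settled only under a condition on the radial solution (see \eqref{adm} and Proposition \ref{crit}), which we verify for the two classes above. We do not know whether rigidity holds for every increasing $f$. In particular we leave open the $p$-bilaplacian for $1<p<2$, and for $p>2$ when $N\geq4$.

The plan is the following. Section \ref{prel} contains the weak formulation and some lemmas. The weighted inequality is proved in Section \ref{secineq}. In Section \ref{secrig} we deduce a rigidity criterion and prove Theorems \ref{thmlin} and \ref{thmconc}. Theorem \ref{thmodd} is proved in Section \ref{secodd}.

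\section{Preliminaries}\label{prel}

For an $N\times N$ matrix $B$ we write $\|B\|^2=\sum_{i,j}B_{ij}^2$. Newton's inequality, applied to the symmetric part of $B$, gives
\begin{equation}\label{newton}
\|B\|^2\geq\frac1N(\tr B)^2+\frac14\|B-B^T\|^2.
\end{equation}
Since $\la x,\nu\ra=0$ almost everywhere on $\de\Sigma$, we have
\begin{equation}\label{dil}
\int_\Sigma\la x,Dv\ra=-N\int_\Sigma v\qquad\mbox{for all }v\in W^{1,1}(\Sigma)\mbox{ with bounded support.}
\end{equation}
We fix $L>0$ with $\overline\O\subset B_L(O)$ and put $C=\Sigma\cap B_L(O)$. This is a bounded convex domain.

Let $V$ be the closure in $H^1(\Sigma)$ of the Lipschitz functions which vanish on $\Sigma\smallsetminus\O$ and near $\overline\Gamma$. Elements of $V$ and their gradients vanish almost everywhere outside $\O$. As for $H^1_0$, the space $V$ is stable under multiplication by smooth functions, and $\Phi(v_1,\ldots,v_m)\in V$ whenever $v_1,\ldots,v_m\in V$ and $\Phi$ is Lipschitz with $\Phi(0)=0$.

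The \emph{torsion function} of $\O$ is the unique $w\in V$ such that
\begin{equation}\label{tors}
\int_\O\la Dw,D\eta\ra=\int_\O\eta\qquad\mbox{for all }\eta\in V.
\end{equation}
It is smooth and positive in $\O$. It is also bounded. Indeed, by \eqref{dil}, the function $w_L=(L^2-|x|^2)/(2N)$ satisfies the identity in \eqref{tors} too. Testing both identities with $(w-w_L^+)^+\in V$ gives $w\leq w_L$ in $\O$.

\begin{definition}\label{defsol}
A function $u\in H^2(\Sigma)$ is \emph{clamped} if $u$ and its first derivatives belong to $V$, and
\begin{equation}\label{neu}
\int_\O\la Du,D\eta\ra=-\int_\O\eta\,\Delta u
\end{equation}
for all $\eta\in V$. A \emph{solution} of \eqref{nonlin} is a clamped function $u$ such that $f(\Delta u)-f(c)$, extended by zero outside $\O$, belongs to $V$ and
$$\int_\O\la D(f(\Delta u)),D\eta\ra=-\int_\O\eta\qquad\mbox{for all }\eta\in V.$$
Problem \eqref{lin} is the case $f(s)=s$.
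\end{definition}

Suppose for instance that $\O$ is Lipschitz, $u\in C^2(\overline\O)$, $f(\Delta u)\in C^2(\O)\cap C^1(\overline\O)$, and \eqref{nonlin} holds pointwise. Then $u$, extended by zero, is a solution in this sense. The integral identities come from the divergence theorem. Membership in $V$ follows because a Lipschitz function $v$ on $\overline\O$ which vanishes on $\Gamma$ is the $H^1$-limit of the functions $(|v|-\e)^+\operatorname{sign}v$.

We shall use a theorem of Maz'ya \cite{Maz}: \emph{on a bounded convex domain of $\RN$, a weak solution of the homogeneous Neumann problem for $\Delta u=z$, with $z\in L^q$ and $q>N$, has bounded gradient.}

\begin{lemma}\label{lemneu}
If $u$ is clamped, then \eqref{neu} holds for all $\eta\in H^1(C)$. In particular $\int_\O\Delta u=0$. If moreover $\Delta u$ is bounded, then $Du$ is bounded.
\end{lemma}
\begin{proof}
By density we may take $\eta\in C^\infty(\RN)$. The function $\zeta_\e=\min\{1,(|Du|/\e-1)^+\}$ belongs to $V$, so
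$$\left|\int_\O\zeta_\e\left(\la Du,D\eta\ra+\eta\Delta u\right)\right|=\left|\int_\O\eta\la Du,D\zeta_\e\ra\right|\leq2\sup_\O|\eta|\int_{\{\e<|Du|<2\e\}}\|D^2u\|.$$
As $\e\to0$ the right-hand side tends to zero, and $\zeta_\e$ tends to the characteristic function of $\{Du\neq0\}$. Since $\Delta u=0$ almost everywhere on $\{Du=0\}$, we obtain \eqref{neu}. Thus $u$ solves a Neumann problem in $C$, and the last assertion is Maz'ya's theorem.
\end{proof}

The next lemma is a weighted Reilly inequality. The sign of the boundary term is the one used in \cite{PT}. To dispense with the smoothness of the cone we use the classical approximation by smooth convex sets \cite[Chapter 3]{Gri}.

\begin{lemma}\label{lemrei}
Let $u$ be clamped, with $z=\Delta u$ bounded. For every nonnegative $\kappa\in H^1(C)\cap L^\infty(C)$,
\begin{equation}\label{reilly}
\int_\O\left(\kappa\|D^2u\|^2+\la D^2uDu,D\kappa\ra\right)\leq\int_\O\left(\kappa z^2+z\la Du,D\kappa\ra\right).
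\end{equation}
\end{lemma}
\begin{proof}
We can approximate $\kappa$, in $H^1(C)$ and almost everywhere, by uniformly bounded nonnegative functions in $C^\infty(\RN)$. Since $Du$ is bounded, it suffices to treat such functions.

Choose uniformly bounded smooth convex domains $C_j\supset C$ with $|C_j\smallsetminus C|\to0$, and $F_j\in C_c^\infty(C)$ with $F_j\to u-z$ in $L^2(C)$. Let $u_j\in C^\infty(\overline{C_j})$ solve
$$-\Delta u_j+u_j=F_j\ \mbox{ in }C_j,\qquad\frac{\de u_j}{\de\nu}=0\ \mbox{ on }\de C_j.$$
Differentiating the boundary condition along the tangent vector $Du_j$ gives $\la D^2u_jDu_j,\nu\ra=-h_j(Du_j,Du_j)\leq0$, where $h_j$ is the second fundamental form of $\de C_j$. Hence the divergence theorem for $\kappa(D^2u_jDu_j-\Delta u_jDu_j)$ yields
\begin{equation}\label{reillyj}
\int_{C_j}\left(\kappa\|D^2u_j\|^2+\la D^2u_jDu_j,D\kappa\ra\right)\leq\int_{C_j}\left(\kappa(\Delta u_j)^2+\Delta u_j\la Du_j,D\kappa\ra\right).
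\end{equation}
The identity $\|u_j\|^2_{H^1(C_j)}=\int_CF_ju_j$, together with \eqref{reillyj} for $\kappa=1$, shows that $\|u_j\|_{H^2(C_j)}$ is bounded. Testing the equation with functions in $C^\infty(\RN)$, we see that every weak limit point $v$ of $u_j$ in $H^2(C)$ solves the Neumann problem for $-\Delta v+v=u-z$ in $C$. By Lemma \ref{lemneu} and uniqueness, $v=u$. So $u_j\to u$ weakly in $H^2(C)$ and strongly in $H^1(C)$. Moreover
$$\|u_j\|^2_{H^1(C_j)}\longrightarrow\int_C(u-z)u=\|u\|^2_{H^1(C)},$$
whence $\|u_j\|_{H^1(C_j\smallsetminus\overline C)}\to0$. By the equation, $\Delta u_j\to z$ in $L^2(C)$ and $\|\Delta u_j\|_{L^2(C_j\smallsetminus C)}\to0$.

Therefore the contribution of $C_j\smallsetminus C$ to each term of \eqref{reillyj} tends to zero, except possibly for the first term, where it is nonnegative. On $C$ the first term is weakly lower semicontinuous and the other three converge. This proves \eqref{reilly}.
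\end{proof}

We also need a Pohozaev identity, which we prove without integrating on $\Gamma$.

\begin{lemma}\label{lempoh}
Let $g\in C([0,+\infty))$ and $G(t)=\int_0^tg$. If $u$ is clamped and $\Delta u=g(w)$ in $\O$, then
\begin{equation}\label{poh}
\int_\O g(w)=0\qquad\mbox{and}\qquad\int_\O\left(G(w)+\frac2Nwg(w)\right)=0.
\end{equation}
\end{lemma}
\begin{proof}
The first identity is contained in Lemma \ref{lemneu}. For $\eta\in C^\infty(\RN)$ we have
$$\la Du,D\la x,D\eta\ra\ra+\la D\eta,D\la x,Du\ra\ra=2\la Du,D\eta\ra+\la x,D\la Du,D\eta\ra\ra.$$
Integrating, and using Lemma \ref{lemneu} and \eqref{dil}, we find
$$\int_\O\Delta u\,\la x,D\eta\ra=\int_\O\la D\eta,D\la x,Du\ra\ra+(N-2)\int_\O\la Du,D\eta\ra.$$
By density we may take $\eta=w$. Both $u$ and $\la x,Du\ra$ belong to $V$, so \eqref{tors} and \eqref{dil} give
$$\int_\O g(w)\la x,Dw\ra=\int_\O\la x,Du\ra+(N-2)\int_\O u=-2\int_\O u.$$
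By \eqref{dil} the left-hand side equals $-N\int_\O G(w)$. On the other hand $\int_\O u=\int_\O\la Du,Dw\ra=-\int_\O wg(w)$, and the second identity follows.
\end{proof}

The last lemma of this section recovers the domain from its torsion function.

\begin{lemma}\label{lemsec}
If $D^2w=-\frac1N\mathbb I_N$ in $\O$, then $\O$ is a spherical sector of $\Sigma$. If $p_0$ and $R$ are its center and radius, then $w=(R^2-|x-p_0|^2)/(2N)$ in $\O$.
\end{lemma}
\begin{proof}
\noindent{\it Step I. } Since $\O$ is connected and $w>0$ in $\O$, there are $p_0\in\RN$ and $R>0$ such that $w$ coincides in $\O$ with $q=(R^2-|x-p_0|^2)/(2N)$, and $\O\subset S:=\Sigma\cap B_R(p_0)$. In $S$ the characteristic function of $\O$ equals $w/q\in H^1_{\rm loc}(S)$. As $S$ is connected, this function is constant almost everywhere. Hence $S\subset\overline\O$, and so $S=\O$.

\noindent{\it Step II. } If $\eta\in C_c^\infty(B_R(p_0))$, its restriction to $\Sigma$ lies in $V$, and \eqref{tors} reads $\int_\Sigma\dive(\eta\,(x-p_0))=0$. We apply this to
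$$\eta_\lambda(x)=\lambda^{-N}\eta\left(p_0+\lambda^{-1}(x-p_0)\right),\qquad0<\lambda\leq1.$$
Since $\lambda\,\de_\lambda\eta_\lambda=-\dive(\eta_\lambda\,(x-p_0))$, the integral $\int_\Sigma\eta_\lambda$ does not depend on $\lambda$. Thus the sets
$$\left(p_0+\lambda^{-1}(\Sigma-p_0)\right)\cap B_R(p_0),\qquad0<\lambda\leq1,$$
agree with $S$ up to null sets. Being open and convex, they are equal to $S$. Letting $\lambda\to0$ we get $p_0\in\overline\Sigma$. Then $\Sigma'=\bigcup_{0<\lambda\leq1}\lambda^{-1}(\Sigma-p_0)$ is an open convex cone, and $S=(p_0+\Sigma')\cap B_R(p_0)$.
\end{proof}

\section{A weighted inequality in convex cones}\label{secineq}

In this section $u$ is not assumed to solve any equation. We call \emph{profile} a function $\phi\in C^1([0,+\infty))$, of class $C^2$ near $0$, such that $\phi(0)=0$ and $\phi'>0$ on $[0,+\infty)$. To a profile we associate
$$U(t)=\int_0^t\phi,\qquad k=\frac{2U}{\phi^2},\qquad\theta=\frac{U\phi'}{\phi^2},\qquad a=1-\frac{2(N-1)}{N}\,\theta.$$
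The functions $\phi(t)/t$ and $U(t)/t^2$ are positive and of class $C^1$ up to $t=0$. Hence $k\in C^1([0,+\infty))$, and $\theta$ and $a$ are continuous on $[0,+\infty)$. Direct differentiation gives
\begin{equation}\label{rel}
k\phi'=2\theta,\qquad k'\phi=2-4\theta,\qquad\left(\frac U\phi\right)'=1-\theta.
\end{equation}
We say that the profile is \emph{admissible} if $a\geq0$, that is
\begin{equation}\label{adm}
U\phi'\leq\frac{N}{2(N-1)}\,\phi^2\qquad\mbox{on }[0,+\infty).
\end{equation}
This implies $\theta\leq1$. In formulas on $\O$, functions of one variable such as $\phi,\phi',U,k,\theta,a$ are evaluated at $w$.

\begin{proposition}\label{key}
Let $\phi$ be an admissible profile, and let $u$ be clamped with $\Delta u$ bounded. Then
\begin{equation}\label{keyineq}
\int_\O\frac{|Du|^2}{\phi}+\int_\O\frac{a}{\phi'}\left(\Delta u-\frac{\phi'}{\phi}\la Du,Dw\ra\right)^2\leq\int_\O\frac{(\Delta u)^2}{\phi'}.
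\end{equation}
\end{proposition}
\begin{proof}
In $\O$ we set
$$z=\Delta u,\qquad Y=\frac{Du}{\phi},\qquad\xi=\la Y,Dw\ra,\qquad B=\phi\,DY=D^2u-\phi'\,Y\otimes Dw.$$

\noindent{\it Step I. } We claim that $\phi|Y|^2$ and $|Y|^2|Dw|^2$ are integrable, and that
\begin{equation}\label{hardy}
2\int_\O\la D^2u\,Y,Dw\ra=\int_\O\left(\phi|Y|^2+\phi'|Y|^2|Dw|^2\right).
\end{equation}
Since $Du$ and $w$ are bounded, $|Du|^2/(\phi+\e)$ belongs to $V$ for $\e>0$. Using it in \eqref{tors} we get
$$2\int_\O\frac{\la D^2uDu,Dw\ra}{\phi+\e}=\int_\O\left(\frac{|Du|^2}{\phi+\e}+\phi'\,\frac{|Du|^2|Dw|^2}{(\phi+\e)^2}\right).$$
On the range of $w$ the function $\phi'$ lies between two positive constants. By Young's inequality, the right-hand side is therefore at most a constant, independent of $\e$, times $\int_\O\|D^2u\|^2$. Monotone convergence gives the integrability, and then dominated convergence gives \eqref{hardy}. In particular all the integrals below are finite.

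\noindent{\it Step II. } We apply Lemma \ref{lemrei} with $\kappa=k(w)$. By \eqref{rel} it reads
$$\int_\O\left(k\|D^2u\|^2+(2-4\theta)\la D^2u\,Y,Dw\ra\right)\leq\int_\O\left(kz^2+(2-4\theta)z\xi\right).$$
Again by \eqref{rel},
$$k\|B\|^2=k\|D^2u\|^2-4\theta\la D^2u\,Y,Dw\ra+2\theta\phi'|Y|^2|Dw|^2.$$
These two relations and \eqref{hardy} yield
\begin{equation}\label{middle}
\int_\O\left(k\|B\|^2+(1-2\theta)\phi'|Y|^2|Dw|^2+\phi|Y|^2\right)\leq\int_\O\left(kz^2+2(1-2\theta)z\xi\right).
\end{equation}

\noindent{\it Step III. } Put $W=|Y|^2|Dw|^2-\xi^2\geq0$. We have $\tr B=z-\phi'\xi$ and $\frac14\|B-B^T\|^2=\frac12(\phi')^2W$. Since $k=2\theta/\phi'$, inequality \eqref{newton} gives
$$k\|B\|^2\geq\frac{2\theta}{N\phi'}(z-\phi'\xi)^2+\theta\phi'W.$$
We insert this in \eqref{middle} and use
$$\phi'|Y|^2|Dw|^2-2z\xi=\phi'W+\frac{(z-\phi'\xi)^2-z^2}{\phi'}.$$
The result is
$$\int_\O\left(\phi|Y|^2+\frac{1-2\theta+\frac2N\theta}{\phi'}(z-\phi'\xi)^2+(1-\theta)\phi'W\right)\leq\int_\O\frac{z^2}{\phi'}.$$
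As $1-2\theta+\frac2N\theta=a$ and $\theta\leq1$, this implies \eqref{keyineq}.
\end{proof}

From this we get an estimate for the distance between $u$ and $U(w)$, in which the right-hand side contains no gradients.

\begin{corollary}\label{cor}
Under the assumptions of Proposition \ref{key},
\begin{equation}\label{corineq}
\int_\O\frac{|Du-\phi Dw|^2}{\phi}\leq\int_\O\left(\frac{(\Delta u+\phi)^2}{\phi'}+\frac4N\,w\Delta u-\frac{N-2}{N}\,U\right).
\end{equation}
\end{corollary}
\begin{proof}
We keep the previous notation. We have
$$\frac{|Du|^2}{\phi}=\frac{|Du-\phi Dw|^2}{\phi}+2\la Du,Dw\ra-\phi|Dw|^2,$$
while $(z-\phi'\xi+\phi)^2\geq0$ gives
$$(z-\phi'\xi)^2\geq-2\phi z+2\phi'\la Du,Dw\ra-\phi^2.$$
Since $a\geq0$, it follows from \eqref{keyineq} that the left-hand side of \eqref{corineq} is at most
\begin{equation}\label{bound}
\int_\O\left(\frac{z^2+2a\phi z+a\phi^2}{\phi'}-2(1+a)\la Du,Dw\ra+\phi|Dw|^2\right).
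\end{equation}
Consider the $C^1$ function
$$A(t)=\frac{2t}{N}+\frac{2(N-1)}{N}\,\frac{U(t)}{\phi(t)}=\frac{2t}{N}+\frac{(1-a(t))\,\phi(t)}{\phi'(t)}.$$
It satisfies $A(0)=0$ and, by \eqref{rel}, $A'=1+a$. Taking $\eta=A(w)$ in \eqref{neu} and $\eta=U(w)$ in \eqref{tors}, we obtain
$$-\int_\O(1+a)\la Du,Dw\ra=\int_\O Az,\qquad\int_\O\phi|Dw|^2=\int_\O U.$$
Hence \eqref{bound} equals
$$\int_\O\left(\frac{(z+\phi)^2}{\phi'}-\frac{(1-a)\phi^2}{\phi'}+\frac4N\,wz+U\right).$$
Since $(1-a)\phi^2/\phi'=\frac{2(N-1)}{N}U$, this is the right-hand side of \eqref{corineq}.
\end{proof}

\section{Overdetermined plates in convex cones}\label{secrig}

In each of our three theorems the function $f$ satisfies
\begin{equation}\label{hypf}
\begin{gathered}
f\mbox{ is continuous, strictly increasing and unbounded below on }\R,\\
f\mbox{ is of class }C^2\mbox{ with }f'>0\mbox{ on }\R\smallsetminus\{0\}.
\end{gathered}
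\end{equation}
We assume \eqref{hypf} and define
$$g(t)=f^{-1}(f(c)-t),\qquad t\geq0.$$
This function is continuous and strictly decreasing, with $g(0)=c$ and $g(t)\to-\infty$ as $t\to+\infty$. By Definition \ref{defsol} and the uniqueness of the torsion function, a clamped function $u$ solves \eqref{nonlin} if and only if $f(c)-f(\Delta u)=w$ in $\O$, that is
\begin{equation}\label{reduced}
\Delta u=g(w)\qquad\mbox{in }\O.
\end{equation}
In that case $\Delta u$ is bounded. Moreover $c>0$, because $g(w)<c$ in $\O$ and $\int_\O g(w)=0$. From now on we take $c>0$.

We construct the profile of the radial solution. The function $M\mapsto\int_0^1s^{\frac N2-1}g((1-s)M)\,{\rm d}s$ is continuous and strictly decreasing, it is positive at $0$, and it tends to $-\infty$. Let $M>0$ be its unique zero. The substitution $s=r^2/R^2$ shows that $R=\sqrt{2NM}$ is the unique positive root of \eqref{radius}. Clearly $g(M)<0$, so the only zero $t_0$ of $g$ lies in $(0,M)$. Away from $t_0$ the function $g$ is of class $C^2$, with $g'<0$. We set
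\begin{equation}\label{defphi}
\phi(t)=-\frac N2\int_0^1s^{\frac N2-1}g\left(M+s(t-M)\right){\rm d}s,\qquad\beta(t)=\frac2N(M-t).
\end{equation}

\begin{lemma}\label{lemprof}
The function $\phi$ is a profile, it is of class $C^2$ away from $t_0$, and
\begin{equation}\label{ode}
\beta\phi'-\phi=g\qquad\mbox{on }[0,+\infty).
\end{equation}
If $g$ is convex on $[t_1,+\infty)$ for some $t_1\in[0,M]$, then $\phi$ is concave there.
\end{lemma}
\begin{proof}
The choice of $M$ means that $\phi(0)=0$. For $t\neq M$ a change of variable gives
\begin{equation}\label{phiint}
\phi(t)=-\frac N2\,\frac{\operatorname{sign}(M-t)}{|M-t|^{N/2}}\int_t^M|M-s|^{\frac N2-1}g(s)\,{\rm d}s.
\end{equation}
Hence, away from $M$, $\phi$ is of class $C^1$ and solves \eqref{ode}. By \eqref{ode} it is then of class $C^2$ away from $M$ and $t_0$. Near $M$ we can differentiate \eqref{defphi} twice under the integral sign, and we find $\phi(M)=-g(M)$ and $\phi'(M)=-\frac{N}{N+2}g'(M)>0$. For $t\neq M$ the quantity
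$$\beta(t)\phi'(t)=g(t)+\phi(t)=\frac N2\int_0^1s^{\frac N2-1}\left[g(t)-g\left(M+s(t-M)\right)\right]{\rm d}s$$
has the sign of $M-t$, so $\phi'(t)>0$. The last assertion is immediate from \eqref{defphi}.
\end{proof}

We can now state the criterion from which the three theorems follow.

\begin{proposition}\label{crit}
Let $\Sigma$ be any convex cone, let $f$ satisfy \eqref{hypf}, and let $c>0$. Suppose that the profile \eqref{defphi} is admissible. Then \eqref{nonlin} has a solution if and only if $\O$ is a spherical sector of $\Sigma$ with radius $R=\sqrt{2NM}$. In this case, if $p_0$ is the center,
\begin{equation}\label{sol}
u(x)=U\left(\frac{R^2-|x-p_0|^2}{2N}\right)\qquad\mbox{in }\O.
\end{equation}
\end{proposition}
\begin{proof}
Let $u$ be a solution. By \eqref{ode}, the primitive $G(t)=\int_0^tg$ is
$$G=\beta\phi-\frac{N-2}{N}\,U.$$
By \eqref{reduced} and \eqref{ode} we have $\Delta u+\phi=\beta\phi'$ in $\O$, and therefore
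$$\frac{(\Delta u+\phi)^2}{\phi'}-\frac{N-2}{N}\,U=\beta(g+\phi)-\frac{N-2}{N}\,U=\beta g+G.$$
Corollary \ref{cor} and Lemma \ref{lempoh} now give
$$\int_\O\frac{|Du-\phi Dw|^2}{\phi}\leq\int_\O\left(G(w)+\frac2Nwg(w)\right)+\frac{2M}{N}\int_\O g(w)=0.$$
Thus $u-U(w)\in V$ has zero gradient, and $u=U(w)$.

Taking the Laplacian we get $\phi'|Dw|^2-\phi=g$ in $\O$. Comparing with \eqref{ode}, and recalling that $\phi'>0$, we obtain
\begin{equation}\label{pfun}
|Dw|^2=\frac2N(M-w)\qquad\mbox{in }\O.
\end{equation}
Since $\Delta w=-1$, the Laplacian of \eqref{pfun} is $\|D^2w\|^2=\frac1N$. Consequently
$$\left\|D^2w+\tfrac1N\mathbb I_N\right\|^2=\|D^2w\|^2-\tfrac1N=0.$$
By Lemma \ref{lemsec}, $\O$ is a spherical sector and $w=(R^2-|x-p_0|^2)/(2N)$. Then \eqref{pfun} gives $R^2=2NM$, and \eqref{sol} follows.

Conversely, let $\O$ be a spherical sector with center $p_0$ and radius $R=\sqrt{2NM}$. Then $\la x-p_0,\nu\ra=0$ almost everywhere on $\Gamma_1$. So the torsion function is $(R^2-|x-p_0|^2)/(2N)$, and it satisfies \eqref{pfun}. The function $u=U(w)$ and its gradient $\phi(w)Dw$ are Lipschitz and vanish on $\Gamma$, and this gradient is tangent to $\Gamma_1$. Hence $u$ is clamped. By \eqref{ode} and \eqref{pfun} it satisfies \eqref{reduced}.
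\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconc}]
A concave function with $f'>0$ is unbounded below, so \eqref{hypf} holds. We have seen that a solution can exist only if $c>0$. Since $f^{-1}$ is convex, $g$ is convex on $[0,+\infty)$, and $\phi$ is concave by Lemma \ref{lemprof}. Hence
$$U(t)\phi'(t)\leq\int_0^t\phi(s)\phi'(s)\,{\rm d}s=\frac12\phi(t)^2.$$
So the profile is admissible, and Proposition \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
This is the case $f(s)=s$ of the previous proof. Here
$$g(t)=c-t,\qquad M=\frac{N+2}{2}\,c,\qquad\phi(t)=\frac{N}{N+2}\,t.$$
Thus $R^2=N(N+2)c$, and \eqref{sol} is the formula in the statement.
\end{proof}

\section{The case of odd nonlinearities}\label{secodd}

When $f$ is as in Theorem \ref{thmodd}, the function $g$ is concave on $[0,t_0]$ and $\phi$ need not be concave. We use the gap between $\frac12$ and the constant in \eqref{adm}, which equals $1$ for $N=2$ and $\frac34$ for $N=3$.

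\begin{proof}[Proof of Theorem \ref{thmodd}]
Condition \eqref{hypf} holds, and we may assume $c>0$. By Proposition \ref{crit} it is enough to prove that
$$\theta\leq\theta_*:=\frac{N}{2(N-1)}\qquad\mbox{on }(0,+\infty).$$
We have $t_0=f(c)$ and $g(t)=f^{-1}(t_0-t)$, where $f^{-1}$ is odd and is concave on $[0,+\infty)$. Hence $g$ is concave on $[0,t_0]$ and convex on $[t_0,+\infty)$.

\noindent{\it Step I. } We show that
\begin{equation}\label{tzero}
t_0\leq\frac{2M}{N+2}.
\end{equation}
Let $m(t)=(M-t)^{\frac N2-1}$ for $0\leq t<M$, and $m(t)=0$ for $t\geq M$. This function is nonincreasing, and $\int_0^\infty gm=0$ by the choice of $M$. Put $d(t)=g(t)-c\,(t_0-t)/t_0$. By the properties of $f^{-1}$, we have $d\geq0$ on $[0,t_0]$ and on $[2t_0,+\infty)$, and $d(2t_0-t)=-d(t)$ for $t\in[0,t_0]$. Therefore
$$\int_0^\infty d(t)m(t)\,{\rm d}t\geq\int_0^{t_0}d(t)\left(m(t)-m(2t_0-t)\right){\rm d}t\geq0.$$
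It follows that $\int_0^M(t_0-t)m(t)\,{\rm d}t\leq0$, which is \eqref{tzero}.

\noindent{\it Step II. } On $(0,t_0]$ we compare $\phi$ with the solution of \eqref{ode} for $g\equiv1$ which vanishes at $0$. Namely, we set
$$\phi_0(t)=\left(1-\frac tM\right)^{-\frac N2}-1,\qquad U_0(t)=\int_0^t\phi_0,\qquad\theta_0=\frac{U_0\phi_0'}{\phi_0^2},$$
and we claim that $\theta\leq\theta_0$ on $(0,t_0]$.

We use the variable $y=1-(1-t/M)^{N/2}$, so that $\phi_0(t)=y/(1-y)$. The inverse function $t=T(y)=M(1-(1-y)^{2/N})$ is increasing and convex. By \eqref{tzero}, for $t\leq t_0$ we have
\begin{equation}\label{third}
1-y\geq\left(1+\frac2N\right)^{-\frac N2}>\frac1e>\frac13.
\end{equation}
From \eqref{phiint} and $\int_0^Mgm=0$ we get
$$\phi(t)=\frac{1}{1-y}\int_0^yg(T(s))\,{\rm d}s=\rho(y)\,\phi_0(t),\qquad\mbox{where }\ \rho(y)=\int_0^1g(T(sy))\,{\rm d}s.$$
In the range $t\leq t_0$ the composition $g\circ T$ is nonnegative, decreasing and concave. Hence $\rho$ is positive, decreasing and concave.

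Fix $t\in(0,t_0]$ and put $\delta=-\rho'(y)/\rho(y)\geq0$. Differentiating the product we find
\begin{equation}\label{one}
\phi'(t)=\rho(y)\,\phi_0'(t)\left(1-\delta y(1-y)\right).
\end{equation}
Next, $U(t)=\int_0^y\rho\,{\rm d}\mu$ and $U_0(t)=\int_0^y{\rm d}\mu$, where ${\rm d}\mu=\frac{s}{1-s}T'(s)\,{\rm d}s$. The density of $\mu$ with respect to $s\,{\rm d}s$ is increasing. By Chebyshev's integral inequality, the $\mu$-average of $s$ on $[0,y]$ is then at least $2y/3$. Concavity gives $\rho(s)\leq\rho(y)(1+\delta(y-s))$, and so
\begin{equation}\label{two}
U(t)\leq\rho(y)\,U_0(t)\left(1+\frac{\delta y}{3}\right).
\end{equation}
We multiply \eqref{two} by the positive quantity \eqref{one} and use \eqref{third}. This gives
$$\theta(t)\leq\theta_0(t)\left(1+\frac{\delta y}{3}\right)\left(1-\frac{\delta y}{3}\right)\leq\theta_0(t),$$
as claimed.

\noindent{\it Step III. } We check that $\theta_0\leq\theta_*$ on $(0,t_0]$. If $N=2$, then $\tau=t/M\leq\frac12$ by \eqref{tzero}, and
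$$\theta_0(t)=\frac{-\log(1-\tau)-\tau}{\tau^2}=\sum_{j=0}^\infty\frac{\tau^j}{j+2}\leq\frac{1}{2(1-\tau)}\leq1.$$
If $N=3$, put $r=\sqrt{1-t/M}$. Then $\phi_0=r^{-3}-1$, $\phi_0'=\frac{3}{2M}r^{-5}$ and $U_0=M(1-r)^2(2+r)/r$, so that
$$\theta_0(t)=\frac{3(2+r)}{2(1+r+r^2)^2}.$$
This is a decreasing function of $r>0$, and \eqref{tzero} gives $r\geq\sqrt{3/5}>0.77$. Hence
$$\theta_0(t)<\frac{3\cdot2.77}{2\cdot(2.36)^2}=\frac{8.31}{11.1392}<\frac34.$$

\noindent{\it Step IV. } By the previous two steps, $\theta_*\phi^2-U\phi'\geq0$ on $[0,t_0]$. On $(t_0,+\infty)$ the function $\phi$ is of class $C^2$ and concave, by Lemma \ref{lemprof}. There we have
$$\left(\theta_*\phi^2-U\phi'\right)'=(2\theta_*-1)\phi\phi'-U\phi''>0.$$
Thus $\theta\leq\theta_*$ on the whole half-line, and the theorem is proved.
\end{proof}

\end{document}
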